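\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cC}{\mathcal C_0}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M_\vartheta}
\newcommand{\cJ}{\mathcal J}

\title[A short proof of Jacob's criterion]{A Short Proof of Jacob's Criterion for Graphical Level Sets of Harmonic Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $w$ be a complex polynomial whose critical points avoid the right half plane. Jacob used the Cauchy index to decide when two points of the closed half plane are joined by a graph contained in $\{\Im w=0\}$. We derive his theorem from two elementary lemmas on the lifted argument of $w'$, treating regular points and both types of critical point at once. The same lemmas give short proofs of his results on the Kempf-Ness functional and on the deformed Hermitian-Yang-Mills equation over projective bundles, with some boundary cases corrected.
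\end{abstract}

\maketitle

\section{Introduction}

Under Calabi symmetry, the deformed Hermitian-Yang-Mills (dHYM) equation becomes a problem in the plane: one has to join two given points by a graph inside a level set of a harmonic polynomial. Jacob \cite{J} solved this problem for all harmonic polynomials without critical points in the right half plane. The purpose of this paper is to give a short proof of his solution.

We begin with the setting. Let $w=u+iv$ be a polynomial in $z=x+iy$ with
$$w'(z)=\beta\prod_{j=1}^{n-1}(z-c_j),\qquad \beta\neq0,\quad \Re c_j\leq 0.$$
The linear case is trivial, so we take $n\geq2$. Put $\cH=\{x>0\}$ and $\cC=\{v=0\}$. The \emph{boundary data} $\vartheta=\{z_1,z_2\}$ are two points $z_1=a+ip$ and $z_2=b+iq$ of $\cC$ with $0\leq a<b$. If $a=0$ we assume that $\cC$ does not contain the whole imaginary axis. This is implicit in \cite{J}, since otherwise the function $R_0$ below is undefined; Remark \ref{axis} settles the excluded case.

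\begin{definition}
The data $\vartheta$ are \emph{semistable} if $\cC$ contains the graph of a continuous $f:[a,b]\to\mathbb R$ with $f(a)=p$ and $f(b)=q$, and \emph{unstable} otherwise. They are \emph{stable} if $f$ is smooth on $[a,b]$, and \emph{strictly semistable} if $f$ fails to be $C^1$ at $a$.
\end{definition}

The criterion involves the Cauchy index, recalled in Section \ref{sec:index}, of the rational function $R_x(y)=\Im w'(x+iy)/\Re w'(x+iy)$. Jacob's counting function is
\begin{equation}\label{N}
N(x+iy)=1+\big|\ind_{-\infty}^{y}(R_x)\big|+\#\{j:\Re c_j=x,\ \Im c_j\leq y\}.
\end{equation}
Let $k\geq0$ be the order of vanishing of $w'$ at $z_1$, and let $c(z-z_1)^k$ be the leading term of $w'$ there. The point $z_1$ is called \emph{non-generic} if $\Re(c\,i^k)=0$, and \emph{generic} otherwise. The main result is \cite[Theorem 1]{J}, to which we add a uniform formulation.

\begin{theorem}\label{main}
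Set $d=N(z_1)-N(z_2)$. Then $\vartheta$ is semistable if and only if
\begin{equation}\label{range}
-\tfrac12\leq d\leq k+\tfrac12,
\end{equation}
and stable if and only if both inequalities are strict. Explicitly:
\begin{enumerate}[label=(\roman*)]
\item If $z_1$ is not a critical point, $\vartheta$ is stable for $d=0$ and strictly semistable for $|d|=\frac12$.
\item If $z_1$ is a generic critical point, $\vartheta$ is stable for $d\in\{0,1,\dots,k\}$.
\item If $z_1$ is a non-generic critical point, $\vartheta$ is stable for $d\in\{\frac12,\frac32,\dots,k-\frac12\}$ and strictly semistable for $d\in\{-\frac12,k+\frac12\}$.
\end{enumerate}
In every other case $\vartheta$ is unstable.
\end{theorem}

The proof in \cite{J} describes the whole of $\cC\cap\cH$. It uses tangent cones at infinity, a structure theorem for families of level curves, a case analysis of the ways a curve can leave a region, and a deformation argument at critical points. We use none of these. Instead we observe that the local maxima of $y\mapsto v(x,y)$ rise and its local minima fall as $x$ increases, so a graph that has started can be continued forever. The second-order Taylor expansion at $z_1$ tells us which graphs start there.

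Our method also yields the other two theorems of \cite{J}. The first is a variational criterion modelled on work of Collins-Yau \cite{CY}. Choose the sign of $w$ so that $\Re w'(z_2)\geq0$. Fix $\sigma\in C^\infty[a,b]$ that is positive on $(a,b)$ and has simple zeros at $a$ and $b$. Let $\cM$ be the set of $f\in C^\infty[a,b]$ with $f(a)=p$, $f(b)=q$ and $\frac{d}{dx}u(x,f(x))>0$ on $(a,b)$. (In \cite{J} these functions are presented through potentials.) The Kempf-Ness functional is defined on smooth functions with these boundary values, up to a constant, by
\begin{equation}\label{dJ}
\frac{d}{dt}\cJ(f_t)=\int_a^b \dot f_t\,v(x,f_t)\,\frac{dx}{\sigma}.
\end{equation}
As in \cite{J}, it is called \emph{proper} if it has a unique global minimizer in $\cM$.

\begin{theorem}\label{KN}
The data $\vartheta$ are
\begin{enumerate}[label=(\roman*)]
\item stable if and only if $\cM\neq\varnothing$ and $\cJ$ is bounded below on $\cM$ and proper;
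\item strictly semistable if and only if $\cM\neq\varnothing$ and $\cJ$ is bounded below on $\cM$ but not proper;
\item unstable if and only if $\cM=\varnothing$ or $\cJ$ is unbounded below on $\cM$.
\end{enumerate}
\end{theorem}

The second concerns the manifold $X=\mathbb P(\mathcal O_{\mathbb P^m}\oplus\mathcal O_{\mathbb P^m}(-1)^{\oplus(r+1)})$ of dimension $n=m+r+1$, where $m\geq1$ and $r\geq0$. Write $P$ for its zero section, $D_\infty$ for the divisor at infinity, and $D_H$ for the pullback of a hyperplane. Fix a K\"ahler form $\omega\in\xi_1[D_H]+b[D_\infty]$ with Calabi symmetry and a real class $[\alpha]=\xi_2[D_H]+q[D_\infty]$. The dHYM equation asks for $\alpha\in[\alpha]$ and a constant $\hat\theta$ with
\begin{equation}\label{dhym}
\Im\big(e^{-i\hat\theta}(\omega+i\alpha)^n\big)=0.
\end{equation}
The \emph{charge} of a subvariety $Y$ of dimension $e$ is $Z_Y=-(-i)^e\int_Y(\omega+i\alpha)^e$, and its \emph{grade} $\phi_Y$ is a lift of $\frac1\pi\arg Z_Y$ to $\mathbb R$. As in \cite{J}, the argument of $Z_X$ is lifted modulo $\pi$, because \eqref{dhym} only sees $\hat\theta$ modulo $\pi$.

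\begin{theorem}\label{calabi}
Suppose $Z_X\neq0$. The grades \eqref{grades} depend only on $\xi_1,\xi_2,b,q,m,r$, and satisfy $\phi_X<\phi_{D_\infty}<\phi_X+1$ unless $Z_{D_\infty}/Z_X$ is real, in which case \eqref{dhym} has no solution. In all cases \eqref{dhym} has a solution if and only if
\begin{equation}\label{window}
\phi_X<\phi_P<\phi_X+r+1.
\end{equation}
In the non-generic case $\phi_P-\phi_X$ is an integer, so that \eqref{window} reads $\phi_X+1\leq\phi_P<\phi_X+r+1$.
\end{theorem}

This corrects \cite[Theorem 3]{J} in two boundary cases, explained in Remark \ref{correction}.

Several ingredients have earlier sources. The monotonicity of the argument of a polynomial with no zeros in $\cH$, and its relation to the Cauchy index, belong to the classical Hermite-Biehler and Routh-Hurwitz theory \cite[Chapter XV]{G}; see also \cite{E}. The computation behind it appears in \cite[Lemma 1]{J}. The proof of \cite[Proposition 1]{J} notes that $v$ has no critical point along a curve $\{v_y=0\}$ in $\cH$; what we exploit is the sign of its derivative there. The angle $\Phi_f$ below is the Lagrangian phase of \cite{HL,JY}. The case $r=0$ of Theorem \ref{calabi} was studied by Jacob-Sheu \cite{JS}, and \eqref{window} has the form of the lifted angle inequalities in \cite{CJY,JS}. The level set picture has since been used by Stoppa \cite{St}. Correa \cite{Co} obtains global existence for a related ODE on non-compact manifolds from a phase interval like ours with $k=0$.

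Section \ref{sec:prelim} contains the two lemmas, and Section \ref{sec:index} completes the proof of Theorem \ref{main}. Theorems \ref{KN} and \ref{calabi} are proved in Sections \ref{sec:KN} and \ref{sec:dhym}. No lemma of \cite{J} is assumed.

\section{Preliminary lemmas}\label{sec:prelim}

For $z\in\overline\cH$ define
$$\theta(z)=\arg\beta+\sum_{c_j\neq z}\Arg(z-c_j),\qquad \Arg\in[-\tfrac\pi2,\tfrac\pi2].$$
Away from the critical points, $\theta$ is a continuous argument of $w'=v_y+iv_x$, and
\begin{equation}\label{basic}
v_y=|w'|\cos\theta,\qquad v_x=|w'|\sin\theta,\qquad \theta_y=\sum_j\frac{x-\Re c_j}{|z-c_j|^2}.
\end{equation}
Thus $\theta$ maps every vertical line in $\cH$ increasingly onto the same open interval, with endpoints $\arg\beta\pm(n-1)\frac\pi2$. If $w'$ vanishes to order $k\geq 0$ at $z_0\in\overline\cH$, then
\begin{equation}\label{limit}
\theta(z)=\theta(z_0)+k\Arg(z-z_0)+o(1)\qquad\text{as } z\to z_0,\ \Re z\geq\Re z_0.
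\end{equation}
Along the graph of a differentiable function $f$ in $\cH$ we have
\begin{equation}\label{phase}
\frac{d}{dx}w(x+if)=|w'|\sqrt{1+f'^2}\;e^{i\Phi_f},\qquad \Phi_f:=\theta(x+if)+\arctan f'.
\end{equation}
Finally, the set $\cH\setminus\{v_y=0\}$ is the disjoint union of the open sets
$$A_\ell=\{z\in\cH:|\theta(z)-\ell\pi|<\tfrac\pi2\},\qquad\ell\in\mathbb Z.$$

The first lemma continues graphs to the right.

\begin{lemma}\label{global}
Suppose $\cC$ meets $A_\ell$ at a point with real part $x_0$. Then for each $x\geq x_0$ there is exactly one $y=f(x)$ with $v(x,y)=0$ and $|\theta(x+iy)-\ell\pi|\leq\frac\pi2$. The function $f$ is smooth, and its graph lies in $A_\ell$.
\end{lemma}

\begin{proof}
Replacing $w$ by $(-1)^\ell w$ and $\theta$ by $\theta-\ell\pi$, we may take $\ell=0$. Then $A_0=\{x>0,\ y_-(x)<y<y_+(x)\}$. Here $y_\pm$ is the smooth function defined by $\theta=\pm\frac\pi2$, or $y_\pm\equiv\pm\infty$ if $\theta$ omits that value on $\cH$. By \eqref{basic}, $v(x,\cdot)$ increases strictly between $y_-(x)$ and $y_+(x)$. Call its end values $v_-(x)$ and $v_+(x)$. If $y_\pm$ is infinite then $v_\pm=\pm\infty$, since $v(x,\cdot)$ is a non-constant polynomial. Otherwise $v_y=0$ along $y_\pm$, and so
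$$v_\pm'(x)=v_x(x,y_\pm(x))=\pm|w'|.$$
Hence the inequalities $v_-<0<v_+$, which hold at $x_0$, hold for all $x\geq x_0$. This gives $f$, which is smooth by the implicit function theorem.
\end{proof}

The second lemma describes how graphs start.

\begin{lemma}\label{local}
Let $z_0$ be $z_1$ or any point of $\cC\cap\cH$, let $k$ be the order of $w'$ at $z_0$, and put
$$\psi_\ell=\frac{\ell\pi-\theta(z_0)}{k+1}.$$
Near $z_0$, the set $\cC\setminus\{z_0\}$ is a disjoint union of arcs $B_\ell$, indexed by $\ell$ modulo $2k+2$, leaving $z_0$ in the directions $e^{i\psi_\ell}$. If $\cos\psi_\ell<0$, then $B_\ell$ lies to the left of $z_0$. If $|\psi_\ell|\leq\frac\pi2$, then $B_\ell$ lies to the right of $z_0$, is contained in $A_\ell$, and is the graph of a function $f$ with $\arctan f'\to\psi_\ell$ at $z_0$. If $|\psi_\ell|<\frac\pi2$, this function is smooth up to $z_0$.
\end{lemma}

\begin{proof}
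With $\zeta=z-z_0$ we have $w'=c\,\zeta^k(1+\kappa\zeta+\cdots)$, where $\arg c=\theta(z_0)$ and $\kappa=\sum_{c_j\neq z_0}(z_0-c_j)^{-1}$. Integrating and taking a root gives a local holomorphic coordinate $h$ with
$$w-w(z_0)=\frac{c\,h^{k+1}}{k+1},\qquad h=\zeta+\frac{\kappa}{k+2}\,\zeta^2+\cdots.$$
In this coordinate $\cC$ consists of the rays $h=se^{i\psi}$, $s\geq0$, with $\psi=\psi_\ell$. So $B_\ell$ has the analytic parametrization
$$\zeta(s)=e^{i\psi}s-\frac{\kappa\,e^{2i\psi}}{k+2}\,s^2+\cdots.$$
If $\cos\psi\neq0$, then $\Re\zeta'(0)=\cos\psi$, so $B_\ell$ is a graph, smooth up to $z_0$, on the stated side.

If $\cos\psi=0$, then $\Re\zeta'(s)=\frac{2\Re\kappa}{k+2}\,s+O(s^2)$, and we claim $\Re\kappa>0$. Each term of $\kappa$ has non-negative real part, so otherwise $z_0$ and all the $c_j$ lie on the imaginary axis. Along that axis we would then have $\theta\equiv\theta(z_0)+k\frac\pi2\equiv\frac\pi2$ modulo $\pi$ away from the $c_j$. This gives $v_y=0$, hence $v=0$, on the whole axis, which we have excluded. Thus $\Re\zeta'(s)>0$ for small $s>0$, and again $B_\ell$ is a graph to the right of $z_0$.

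Now let $|\psi|\leq\frac\pi2$. Both $\Arg\zeta$ and $\arctan f'$ tend to $\psi$ as $s\to0$. Since $v=0$ on $B_\ell$, \eqref{phase} shows that $\Phi_f$ takes values in $\pi\mathbb Z$ and is therefore constant. By \eqref{limit} the constant is $\theta(z_0)+(k+1)\psi=\ell\pi$. Hence $|\theta-\ell\pi|=|\arctan f'|<\frac\pi2$ on $B_\ell$.
\end{proof}

\section{Stability, phases and the Cauchy index}\label{sec:index}

From now on $k$ is the order of $w'$ at $z_1$. The two lemmas combine to give a criterion in terms of $\theta$.

\begin{proposition}\label{criterion}
The data $\vartheta$ are semistable if and only if there is an integer $\ell$ with
\begin{equation}\label{ineq}
|\theta(z_2)-\ell\pi|\leq\tfrac\pi2\qquad\text{and}\qquad|\theta(z_1)-\ell\pi|\leq(k+1)\tfrac\pi2.
\end{equation}
In that case the graph is unique and lies in $A_\ell$ over $(a,b]$, so the first inequality is strict. The data are stable if the second inequality is strict, and strictly semistable if it is an equality.
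\end{proposition}

\begin{proof}
Assume \eqref{ineq}. By Lemma \ref{local}, the arc $B_\ell$ at $z_1$ is a graph in $A_\ell$. Lemma \ref{global} continues it smoothly inside $A_\ell$ up to $x=b$, and by the uniqueness in that lemma it ends at $z_2$. It is smooth at $a$ if $|\psi_\ell|<\frac\pi2$, and has infinite slope there if $|\psi_\ell|=\frac\pi2$.

Conversely, take a continuous graph in $\cC$ from $z_1$ to $z_2$. At a point of $\cC\cap\cH$ where $v_y=0$, the two arcs of Lemma \ref{local} have $\psi_\ell=\pm\frac\pi2$, so both lie to the right. The graph therefore contains no such point over $(a,b]$, and lies there in a single $A_\ell$. This $\ell$ is determined by $z_2$, so the graph is unique by Lemma \ref{global}. Near $z_1$ it follows one of the arcs lying to the right of $z_1$, and the only such arc that can lie in $A_\ell$ is $B_\ell$ with $|\psi_\ell|\leq\frac\pi2$. This is \eqref{ineq}.
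\end{proof}

It remains to express \eqref{ineq} through $N$. For a real rational function $R$, let $\ind_s^\pm(R)$ be $\frac12$, $-\frac12$ or $0$ according as the one-sided limit $R(s^\pm)$ is $+\infty$, $-\infty$ or finite. The Cauchy index is
$$\ind_{-\infty}^y(R)=\sum_{-\infty\leq s<y}\ind_s^+(R)-\sum_{-\infty<s\leq y}\ind_s^-(R).$$
Write $\langle t\rangle=t$ if $t\in\frac12+\mathbb Z$, and let $\langle t\rangle$ be the integer nearest to $t$ otherwise.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $x\in\{a,b\}$, and let $\nu(y)$ be the last term of \eqref{N}. By \eqref{limit}, $\theta$ jumps by $\pi$ for each $c_j$ on the line $\Re z=x$. So
$$\tau(y)=\frac1\pi\lim_{y'\downarrow y}\theta(x+iy')-\nu(y)$$
is continuous, and $R_x=\tan\pi\tau$. Its limit $\tau_0$ at $-\infty$ does not depend on $x$. By \eqref{basic}, $\tau$ is either strictly increasing or constant, and a constant value cannot lie in $\frac12+\mathbb Z$ because the line is not contained in $\cC$. The tangent jumps from $+\infty$ to $-\infty$ at each pole, so $|\ind_{-\infty}^y(R_x)|=\langle\tau(y)\rangle-\langle\tau_0\rangle$. Adding $\nu(y)$ and using \eqref{limit}, we obtain
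$$d=\langle t_1\rangle-\langle t_2\rangle,\qquad\text{where}\quad t_1=\frac{\theta(z_1)}\pi+\frac k2,\quad t_2=\frac{\theta(z_2)}\pi.$$
Passing from $t$ to $\langle t\rangle$ does not change how $t$ compares with any element of $\frac12+\mathbb Z$. Hence \eqref{ineq} is equivalent to
\begin{equation}\label{rounded}
|\langle t_2\rangle-\ell|\leq\tfrac12\qquad\text{and}\qquad-\tfrac12\leq\langle t_1\rangle-\ell\leq k+\tfrac12,
\end{equation}
with the same cases of equality.

If $\vartheta$ is semistable, Proposition \ref{criterion} gives $\langle t_2\rangle=\ell$. So \eqref{range} holds, and it is strict exactly when $\vartheta$ is stable. Conversely, \eqref{range} implies \eqref{rounded}: take $\ell=\langle t_2\rangle$ if this is an integer, and otherwise take $\ell=\langle t_2\rangle+\frac12$ when $d\geq0$ and $\ell=\langle t_2\rangle-\frac12$ when $d=-\frac12$.

Finally, $z_1$ is non-generic exactly when $t_1\in\frac12+\mathbb Z$. So for semistable data, $d\in\mathbb Z$ if $z_1$ is generic and $d\in\frac12+\mathbb Z$ if not. Listing the values allowed by \eqref{range} gives (i)--(iii).
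\end{proof}

\begin{remark}\label{axis}
Suppose $a=0$ and $\cC$ contains the imaginary axis. The only change in Lemma \ref{local} is that the two vertical arcs at $z_1$ lie on the axis and are not graphs. The proof of Proposition \ref{criterion} then shows that $\vartheta$ is stable if \eqref{ineq} holds with the second inequality strict, and unstable otherwise.
\end{remark}

\section{The Kempf-Ness functional}\label{sec:KN}

Let $V(x,y)$ be a polynomial with $V_y=v$. After subtracting an affine function of $x$, we may assume that $V(a,p)=V(b,q)=0$. Then \eqref{dJ} integrates to
$$\cJ(f)=\int_a^bV(x,f(x))\,\frac{dx}\sigma.$$
Since $\Re w'(z_2)\geq0$, we can choose $\arg\beta$ so that $|\theta(z_2)|\leq\frac\pi2$. Then $|\Phi_f(b)|<\pi$ for every smooth $f$ with the given boundary values. By \eqref{phase} and continuity,
\begin{equation}\label{M}
f\in\cM\iff|\Phi_f|<\tfrac\pi2\ \text{ on }(a,b).
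\end{equation}
The chord and the steepening family used below are variants of constructions in \cite{J}. The flow used there is replaced by a pointwise inequality.

\begin{proof}[Proof of Theorem \ref{KN}]
The three alternatives on each side are exclusive and exhaustive, so it is enough to prove the ``only if'' statements.

\emph{A lower bound.} Let $\vartheta$ be semistable, with graph $f_*$. This graph lies in $A_0$ over $(a,b]$, and $\Phi_{f_*}=0$. Since $v=0$ on it, the function $V(x,f_*(x))$ has the bounded derivative $V_x(x,f_*(x))$. It vanishes at $a$ and $b$, so $\cJ(f_*)$ is finite.

Let $f\in\cM$ and $x\in(a,b)$. We claim that $v(x,y)>0$ for $f_*(x)<y\leq f(x)$. In the notation of Lemma \ref{global}, this is clear for $y\leq y_+(x)$. Suppose $f(x)>y_+(x)$, and let $(x_0,x]\subset(a,b)$ be the maximal interval on which $f>y_+$. On this interval $\theta>\frac\pi2$ along the graph of $f$, so \eqref{M} gives $0<\Phi_f<\frac\pi2$ and $\theta<\pi$. By \eqref{phase}, $v$ increases strictly along this part of the graph. It starts from $0$ if $x_0=a$, and from $v_+(x_0)>0$ otherwise. Hence $v(x,f(x))>0$. Between $y_+(x)$ and $f(x)$ we have $\frac\pi2<\theta<\pi$, so $v(x,\cdot)$ is decreasing there, and the claim follows.

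The reflection $w(z)\mapsto\overline{w(\bar z)}$, $f\mapsto-f$ reverses the sign of $\theta$ and preserves $\cM$ and $\cJ$. It shows that $v(x,y)<0$ for $f(x)\leq y<f_*(x)$. Therefore
\begin{equation}\label{lower}
\cJ(f)-\cJ(f_*)=\int_a^b\int_{f_*(x)}^{f(x)}v(x,y)\,dy\,\frac{dx}\sigma\geq0,
\end{equation}
with equality only for $f=f_*$.

\emph{The stable case.} Here $f_*\in\cM$ by \eqref{M}, and it is the unique minimizer by \eqref{lower}.

\emph{The strictly semistable case.} Replace $f_*$ on $[a,a+\epsilon]$ by its chord. As $\epsilon\to0$ the angle of the chord tends to $\psi_0$, so by \eqref{limit} its phase tends uniformly to $\theta(z_1)+(k+1)\psi_0=0$. The condition $u_x+u_yf'>0$ is open and is affine in $f'$, so it survives mollification of the corner. Hence $\cM\neq\varnothing$, and $\cJ$ is bounded below by \eqref{lower}. A minimizer in $\cM$ would be critical under variations with compact support in $(a,b)$. By \eqref{dJ} it would be a smooth graph in $\cC$, so there is none.

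\emph{The unstable case.} Suppose $f\in\cM$. Proposition \ref{criterion} gives $|\theta(z_1)|>(k+1)\frac\pi2$, and after reflecting we may assume $\theta(z_1)<-(k+1)\frac\pi2$. Letting $x\to a$ in \eqref{M} gives $\theta(z_1)+(k+1)\arctan f'(a)\geq-\frac\pi2$. Thus
$$-\pi<\theta(z_1)+k\tfrac\pi2<-\tfrac\pi2.$$
By \eqref{limit} and \eqref{basic}, there is a half disc $U$ about $z_1$ in $\{x\geq a\}$ on which $\theta<0$, and on whose upper vertical radius $v_y<0$. So $V(a,y)$ is negative and decreasing for $y$ slightly larger than $p$.

Fix a small $\delta>0$ and a smooth function $\chi$ that equals $1$ on $[a,a+\delta]$ and vanishes near $b$. For small $\epsilon>0$ and all $t\geq0$, set
$$f_t=f+\epsilon\,\chi(x)\big(1-e^{-t(x-a)}\big).$$
Over $(a,a+\delta]$ the graph of $f_t$ stays in $U$, so $\Phi_{f_t}<\frac\pi2$. There we also have $f_t\geq f$ and $f_t'\geq f'$, so $\Phi_{f_t}\geq\Phi_f>-\frac\pi2$ by the monotonicity of $\theta$. On $[a+\delta,b]$ the perturbation vanishes near $b$ and is $O(\epsilon)$ in $C^1$, uniformly in $t$. Hence $f_t\in\cM$ for all $t\geq 0$ once $\epsilon$ is small. Since $V$ is locally Lipschitz and $f(x)=p+O(x-a)$,
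$$\cJ(f_t)=\int_a^{a+\delta}V\big(a,\,p+\epsilon(1-e^{-t(x-a)})\big)\frac{dx}\sigma+O(1),$$
uniformly in $t$. As $V(a,p+\epsilon)<0$ and $1/\sigma$ is not integrable at $a$, monotone convergence gives $\cJ(f_t)\to-\infty$.
\end{proof}

\begin{remark}
The assumption on the imaginary axis is needed here. For $w=z^2/2$, $z_1=i$ and $z_2=1$ the data are unstable, but $1-x\in\cM$ and $\cJ(f)=\int_0^1 xf^2\,dx/(2\sigma)\geq0$.
\end{remark}

\section{The dHYM equation with Calabi symmetry}\label{sec:dhym}

We use the following standard description of the Calabi ansatz \cite{Ca,FL}. Let $e^\rho$ be the squared norm on $\mathcal O(-1)^{\oplus(r+1)}$, so that $\omega=\xi_1\omega_{FS}+\frac{i}{2\pi}\partial\bar\partial\mu(\rho)$ away from $P\cup D_\infty$. The function $x=\mu'(\rho)$ takes values in $(0,b)$. It extends to a smooth function of $e^\rho$ at $P=\{x=0\}$, and of $e^{-\rho}$ at $D_\infty=\{x=b\}$, with non-zero derivative in both cases. The representatives of $[\alpha]$ of the form $\xi_2\omega_{FS}+\frac{i}{2\pi}\partial\bar\partial g(\rho)$ correspond, through $f(x)=g'(\rho)$, to the functions $f\in C^\infty[0,b]$ with $f(0)=0$ and $f(b)=q$. For such a form, the eigenvalues of $\omega^{-1}\alpha$ are
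\begin{equation}\label{eigen}
\frac{\xi_2+f}{\xi_1+x}\ \ (m\text{ times}),\qquad\frac fx\ \ (r\text{ times}),\qquad f'.
\end{equation}

Nothing is lost by restricting to these forms. The uniqueness argument in the next lemma is that of Jacob-Yau \cite{JY}.

\begin{lemma}\label{symmetric}
Every solution of \eqref{dhym} is of the above form.
\end{lemma}

\begin{proof}
For a solution, the sum $\sum\arctan\lambda_j$ over the eigenvalues of $\omega^{-1}\alpha$ is constant. If $\alpha$ and $\alpha+i\partial\bar\partial\varphi$ are two solutions, evaluating at a maximum and a minimum of $\varphi$ shows that their constants agree. Subtracting the equations then gives a linear elliptic equation for $\varphi$ without zeroth order term, so $\varphi$ is constant.

The group $U(m+1)\times U(r+1)$ preserves $\omega$ and $[\alpha]$, so by uniqueness it preserves any solution. By averaging, a solution differs from a form as above by $i\partial\bar\partial$ of an invariant function. The orbits are the level sets of $x$, and a smooth radial function is a smooth function of the squared radius \cite{W}. So the invariant function is a smooth function of $x\in[0,b]$, and the lemma follows.
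\end{proof}

\begin{proof}[Proof of Theorem \ref{calabi}]
Put $\xi=\xi_1+i\xi_2$, $z_1=0$, $z_2=b+iq$ and $W(z)=\int_0^z(\xi+s)^ms^r\,ds$. The class $[\omega+i\alpha]=\xi[D_H]+z_2[D_\infty]$ restricts to $\xi$ times the hyperplane class on $P=\mathbb P^m$. On $D_\infty=\mathbb P^m\times\mathbb P^r$ it restricts to the class of bidegree $(\xi+z_2,z_2)$. With $C=\binom{m+r}{r}$ we get
\begin{gather*}
\int_P(\omega+i\alpha)^m=\xi^m,\qquad\int_{D_\infty}(\omega+i\alpha)^{n-1}=C\,W'(z_2),\\
\int_X(\omega+i\alpha)^n=nC\,W(z_2).
\end{gather*}
The last formula holds because both sides are polynomials in $z_2$ that vanish at $0$ and have the same derivative. Integrating \eqref{dhym} forces $\hat\theta\equiv\arg W(z_2)$ modulo $\pi$. Define
\begin{equation}\label{grades}
\begin{aligned}
\phi_P&=1-\tfrac m2+\tfrac m\pi\Arg\xi,\\
\phi_{D_\infty}&=1-\tfrac{n-1}2+\tfrac m\pi\Arg(\xi+z_2)+\tfrac r\pi\Arg z_2,\\
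\phi_X&=1-\tfrac n2+\tfrac1\pi\hat\theta,
\end{aligned}
\end{equation}
where $\hat\theta\in\arg W(z_2)+\pi\mathbb Z$ is fixed by $\phi_X\leq\phi_{D_\infty}<\phi_X+1$. Equality holds here exactly when $Z_{D_\infty}/Z_X$ is real.

Let $w=e^{-i\hat\theta}W$. Then $z_1,z_2\in\cC$ and $k=r$. The critical point $-\xi$ has negative real part, so by \eqref{basic} the imaginary axis is not contained in $\cC$. By \eqref{eigen}, equation \eqref{dhym} becomes $\frac{d}{dx}\Im w(x+if)=0$. By Lemma \ref{symmetric}, it therefore has a solution exactly when $\vartheta=\{0,z_2\}$ is stable. Taking $\arg\beta=-\hat\theta$, we have
$$\phi_{D_\infty}-\phi_X=\frac12+\frac{\theta(z_2)}\pi,\qquad\phi_P-\phi_X=\frac{r+1}2+\frac{\theta(0)}\pi.$$
In particular $-\frac\pi2\leq\theta(z_2)<\frac\pi2$. By Proposition \ref{criterion}, $\vartheta$ is stable if and only if $|\theta(0)|<(r+1)\frac\pi2$, which is \eqref{window}. In that case $z_2\in A_0$, that is, $\phi_X<\phi_{D_\infty}$. Finally, the origin is non-generic exactly when $\theta(0)+r\frac\pi2\in\frac\pi2+\pi\mathbb Z$, that is, when $\phi_P-\phi_X\in\mathbb Z$.
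\end{proof}

\begin{remark}\label{correction}
The grades \eqref{grades} are closed formulas for the lifts defined by paths in \cite{J}. The statement there differs from Theorem \ref{calabi} in two places. First, it asserts $\phi_X<\phi_{D_\infty}<\phi_X+1$ without exception, which no choice of lifts can achieve when $Z_{D_\infty}/Z_X$ is real. Second, the non-generic condition is printed as $\phi_X+1<\phi_P<\phi_X+r+1$, and the first inequality must be weak. Indeed, for $r=1$ the class $[\alpha]=0$ is non-generic and has the solution $\alpha=0$, while $\phi_P-\phi_X$ is an integer for any choice of lifts. The weak inequality agrees with the Cauchy index condition obtained in the proof in \cite{J}.
\end{remark}

\end{document}
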